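\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\ld}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\les}{\lesssim}

\title[Stable stratifications for the IPM equation]{Classification of the stable stratified steady states of the incompressible porous media equation}
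\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every real $m>2$, we determine which smooth stratified states $\rho_s(y)$ of the incompressible porous media equation are nonlinearly stable at regularity $H^m$. On $\T\times\R$, they are exactly those with $\sup\rho_s'<0$. On $\T\times(-1,1)$, in the Sobolev scale of the Dirichlet Laplacian, they are exactly those with $\max\rho_s'<0$ and $m<J+\frac12$, where $J\ge2$ is the lowest even order at which a derivative of $\rho_s$ is nonzero on the boundary. For perturbations that are flat at the boundary, uniformly decreasing states are stable if $m<J+\frac52$ and unstable if $m>J+\frac52$. Above each threshold, we construct global smooth solutions, starting arbitrarily close to $\rho_s$, whose $H^m$ norms grow at least like a power of time.
\end{abstract}

\maketitle

\section{Introduction}

A fluid of variable density moving through a porous medium under gravity is governed by the incompressible porous media (IPM) equation
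\begin{equation}\label{IPM}
\p_t\rho+u\cdot\na\rho=0,\quad u+\na p=-(0,\rho),\quad \operatorname{div}u=0\quad\text{in }\Omega,\qquad u\cdot n=0\quad\text{on }\p\Omega .
\end{equation}
In this paper $\Omega$ is the periodic channel $\T\times(-1,1)$ or the infinite cylinder $\T\times\R$, with $\T=\R/2\pi\Z$ and coordinates $(x,y)$. The velocity is $u=\na^\perp\psi=(\p_2\psi,-\p_1\psi)$, where $\psi=\Delta_D^{-1}\p_1\rho$ has zero mean in $x$ and vanishes on $\p\Omega$. Every profile $\rho_s(y)$ is stationary, and the perturbation $\eta=\rho-\rho_s$ solves
\begin{equation}\label{eq:eta}
\p_t\eta+u\cdot\na\eta=L\eta,\qquad L=\rho_s'(y)\,\p_1\Delta_D^{-1}\p_1 .
\end{equation}

The stability of $\rho_s=-y$ was proved by Elgindi \cite{Elg} on $\R^2$ and $\T^2$, and by Castro, C\'ordoba and Lear \cite{CCL} in the channel. Park \cite{Park} used the potential energy to treat perturbations of this profile in $H^m_0$ of the channel, for all integers $m\ge3$. Bianchini, Jo, Park and Wang \cite{BJPW} showed that on the cylinder every profile with $\sup\rho_s'<0$ and $\|\rho_s'\|_{C^{m+1}}<\infty$ is stable in $H^m$, for every real $m>2$. On $\R^2$, this range of $m$ was recently reached for the linear profile in \cite{BCSW,LL}. It cannot be enlarged, by the results of Kiselev and Yao \cite{KY} below $H^2$ and of Bianchini, C\'ordoba and Mart\'inez-Zoroa \cite{BCM} in $H^2$. Finite-time blowup from smooth data on $\T^2$ is the subject of the preprints \cite{Dai,Zheng}.

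The work closest to ours is that of Banihashemi, Mohammadkhani and Nguyen \cite{BMN}. In the channel, let $H^s_e$ be the domain of $(-\Delta_D)^{s/2}$. For integer $s$, it consists of the $H^s$ functions whose vertical derivatives of even order below $s$ vanish on the walls. For integers $m>2$, it is shown in \cite{BMN} that $\rho_s$ is stable in $H^m_e$ if $\max\rho_s'<0$ and $\rho_s''\in H^m_e$, and unstable in $H^m$ if $\max\rho_s'>0$. On the cylinder, instability is obtained there under the gap condition $\sup\rho_s'>\max\{0,\limsup_{|y|\to\infty}\rho_s'\}$. Non-integer $m$ in the channel and the borderline case $\sup\rho_s'=0$ are posed in \cite{BMN} as open problems. One may also ask whether the gap condition and the boundary condition on $\rho_s''$ are needed. We answer these four questions.

We say that $\rho_s$ is \emph{stable from $X$ to $Y$} if all sufficiently small $\eta_0\in X$ generate global solutions, and $\sup_{t\ge0}\|\eta(t)\|_Y\to0$ as $\|\eta_0\|_X\to0$. Otherwise it is \emph{unstable}. When $X=Y$ we speak of stability in $X$. Let $H^s_{00}$ be the space of functions on the channel whose extension by zero lies in $H^s(\T\times\R)$, with the norm of this extension. It equals $H^s_0$ unless $s-\frac12$ is an integer. For $F\in C^\infty([-1,1])$ we set
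\[
J(F)=\inf\big\{j\in\{2,4,6,\dots\}:\ F^{(j)}(-1)\ne0\ \text{ or }\ F^{(j)}(1)\neq0\big\},\qquad\inf\emptyset=\infty .
\]

\begin{theo}[Periodic channel]\label{thm:channel}
Let $\rho_s\in C^\infty([-1,1])$, $J=J(\rho_s)$, and $2<m\in\R$.

1) $\rho_s$ is stable in $H^m_e$ if and only if $\max\rho_s'<0$ and $m<J+\frac12$.

2) Suppose that $\max\rho_s'<0$. Then $\rho_s$ is stable from $H^m_{00}$ to $H^m$ if $m<J+\frac52$, and unstable from $H^m_{00}$ to $H^m$ if $m>J+\frac52$.

In the stable cases, $\rho(t)$ converges in $L^2$ at the rate $t^{-m/2}$ to the decreasing vertical rearrangement $\rho_0^*$ of $\rho_0$.
\end{theo}

\begin{theo}[Infinite cylinder]\label{thm:cylinder}
Let $\rho_s'\in W^{\infty,\infty}(\R)$ and $2<m\in\R$. Then $\rho_s$ is stable in $H^m(\T\times\R)$ if and only if $\sup\rho_s'<0$. If $\sup\rho_s'>0$, it is even unstable from $H^m$ to $L^2$.
\end{theo}

The ``if'' part of Theorem \ref{thm:cylinder} is the result of \cite{BJPW} quoted above. All the other assertions are proved here. Quantitative versions are given in Theorems \ref{thm:inst}, \ref{thm:stab} and \ref{thm:growth}.

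The condition $m<J+\frac12$ means that $\rho_s''\in H^{m-2}_e$. This is two derivatives less than is assumed in \cite{BMN}, and our stability proof needs no further smoothness of $\rho_s$ (Corollary \ref{cor:stab}). A typical profile, such as $e^{-y}$, has $J=2$ and is not covered by \cite{BMN} for any $m$. For it, the two thresholds are $\frac52$ and $\frac92$. Park \cite{Park} expected his theorem in $H^m_0$ to extend to all sufficiently regular uniformly decreasing profiles. Part 2) shows that this is true for $m=3,4$ and false for every $m\ge5$. The single exponent $m=J+\frac52$ in part 2) remains undecided.

For stability, we write $\rho=F(\theta)$ and estimate the transported label $\theta$, which can satisfy more boundary conditions than $\rho$. Labelling by density also underlies the isopycnal coordinates of \cite{BCSW}, but we do not change the independent variables. The gain comes from a cancellation: $F''$ does not appear in the equation for $\Delta\theta$. For the time decay we follow the potential-energy method of \cite{Park,BJPW,BMN}, in a form that requires no smallness in $H^m$.

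The instabilities above the thresholds come from exact identities on the walls. The one at $J+\frac52$ is a quadratic effect, produced by data whose linearized evolution decays in every Sobolev norm. Unlike the growth in \cite{KY}, the growth obtained here is not conditional on global regularity. That walls can limit the relaxation of a stratified fluid was shown for the Stokes-transport system by Dalibard, Guillod and Leblond \cite{DGL}.

We write $\bar f$ for the mean of $f$ in $x$, and we use the standard local theory (see \cite{CGO} and \cite[Section 2.3]{BMN}). If $\rho_s'\in W^{\infty,\infty}$ and $\eta_0\in H^\infty(\Omega)$, then \eqref{eq:eta} has a local $H^\infty$ solution, which persists as long as $\|\na\eta\|_{L^\infty}+\|\na u\|_{L^\infty}$ stays bounded. No boundary condition on $\eta_0$ is needed, since $u$ is tangent to $\p\Omega$ and $\eta\mapsto u$ is bounded on each $H^s(\Omega)$, $s\ge0$. Uniqueness for $m>2$ follows from
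\begin{equation}\label{unique}
\tfrac{d}{dt}\|\rho-\tilde\rho\|_{L^2}\le\|\na\tilde\rho\|_{L^\infty}\|\rho-\tilde\rho\|_{L^2}.
\end{equation}

\section{Instability in the channel and the cylinder}

In this section $\Omega$ is either domain and $\rho_s'\in W^{\infty,\infty}$.

\begin{theo}[Nonlinear instability]\label{thm:inst}
Suppose that $\ld_*:=\sup\rho_s'>0$. There exist $\nu>0$ and, for each sufficiently large integer $k$, a function $w_k\in C_c^\infty(\Omega)$ with the following property. For $0<\delta<\nu$, the solution of \eqref{eq:eta} with $\eta_0=\delta w_k$ is smooth up to a time $T\le\frac{5}{4\ld_*}\log\frac\nu\delta$ at which
\begin{equation}\label{inflation}
\big\||\p_1|^s(\eta-\bar\eta)(T)\big\|_{L^2}\ge\nu k^{s-\frac32}\qquad\text{for all }s\ge0 .
\end{equation}
\end{theo}

Since $\nu$ does not depend on $k$, this also settles the borderline case.

\begin{coro}\label{cor:inst}
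Suppose that $\sup\rho_s'\ge0$. Let $n\in\mathbb N$, $s>\frac32$ and $\eps>0$. There is $\eta_0\in H^\infty$, belonging to $H^\infty_e$ in the case of the channel, such that $\|\eta_0\|_{H^n}\le\eps$ and the solution is smooth up to a time $T$ at which $\|\eta(T)\|_{H^s}\ge\eps^{-1}$.
\end{coro}

\begin{proof}
There is a profile $\phi(y)$ with $\|\phi\|_{H^n}\le\eps/2$ and $\sup(\rho_s+\phi)'>0$. In the channel, take a small multiple of $\cos(\pi y/2)$ or of $\sin(\pi y)$. Both lie in $H^\infty_e$, and their derivatives have no common zero. On the cylinder, fix a small $\phi_0\in C^\infty_c(\R)$ with $\phi_0'(0)>0$, and translate it to a point where $\rho_s'>-\phi_0'(0)$. Now apply Theorem \ref{thm:inst} to $\rho_s+\phi$ and set $\eta_0=\phi+\delta w_k$, choosing first $k$ large and then $\delta$ small.
\end{proof}

\begin{rema}
In the channel, the borderline instability cannot be seen in $L^2$. If $A^*$ is the bottom layer with the same area as a set $A$, then $\int y(1_A-1_{A^*})\ge c|A\triangle A^*|^2$. Integrating over the superlevel sets of $\rho(t)$, and using that $\int y\rho$ decreases, we get $\|\rho(t)-\rho_0^*\|_{L^1}^2\les\int y(\rho_0-\rho_0^*)$. If $\rho_s'\le0$, then $\|\rho_0^*-\rho_s\|_{L^\infty}\le\|\eta_0\|_{L^\infty}$. Hence $\eta$ stays small in $L^2$ as long as it exists.
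\end{rema}

To prove Theorem \ref{thm:inst}, we look for solutions of the form $k^{-1}\eta(kx,ky,t)$. The new unknown $\eta$ solves \eqref{eq:eta} on $\T\times I_k$, where $I_k=(-k,k)$ or $I_k=\R$, with
\[
L=\sigma(y)\,\p_1\Delta_D^{-1}\p_1,\qquad\sigma(y)=\rho_s'(y/k).
\]
We use these variables for the rest of the section. All constants are independent of $k$.

\subsection{Linear estimates}
For $0<\tau\le1$, let $\langle\cdot,\cdot\rangle_\tau$ be the inner product on $H^3$ with norm $|f|_\tau^2=\sum_{i+j\le3}\tau^{2j}\|\p_1^i\p_2^jf\|_{L^2}^2$.

\begin{lemm}\label{lem:upper}
There is $\tau>0$ such that $\langle Lf,f\rangle_\tau\le\frac65\ld_*|f|_\tau^2$ for all large $k$ and all $f\in H^3$.
\end{lemm}

\begin{proof}
Let $\psi=\Delta_D^{-1}\p_1f$, so that $\|\psi\|_{L^2}\le\|\na\psi\|_{L^2}\le\|f\|_{L^2}$. Integrating by parts as in \cite{BMN},
\[
(Lf,f)_{L^2}=\int\sigma|\na\psi|^2-\frac12\int\sigma''\psi^2\le(\ld_*+Ck^{-2})\|f\|_{L^2}^2 .
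\]
Since $L$ commutes with $\p_1$, this handles the terms with $j=0$. Next, $Lf=\sigma\p_1\psi$, $\|\na\p_1\psi\|_{L^2}\le\|\p_1f\|_{L^2}$, and $\p_2^2\psi=\p_1f-\p_1^2\psi$. By induction on $j\ge1$, the $L^2$ norm of $\p_1^i\p_2^jLf$ is therefore controlled by those of $\p_1^{i'}\p_2^{j'}f$ with $j'<j$ and $i'+j'\le i+j$. So the terms with $j\ge1$ contribute at most $C\tau|f|_\tau^2$, and it suffices to take $\tau$ small.
\end{proof}

The same relations show that $f\mapsto\na^\perp\psi$ is bounded on $H^3$, uniformly in $k$. On the cylinder $L$ may have no unstable eigenvalue, so we use logarithmic convexity in place of an eigenfunction.

\begin{lemm}\label{lem:lower}
Let $\ld=\frac45\ld_*$. For large $k$ there are a solution $\eta^L$ of $\p_t\eta^L=L\eta^L$, with zero mean in $x$ and with $\eta^L(0)\in C_c^\infty$, and a continuous function $N$ with $N(0)=1$, such that for $0\le t'\le t$,
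\begin{equation}\label{N}
N(t')\le e^{-\ld(t-t')}N(t),\qquad\sqrt\pi\,N(t)\le\|\eta^L(t)\|_{L^2},\qquad\|\eta^L(t)\|_{H^4}\le CN(t).
\end{equation}
\end{lemm}

\begin{proof}
The operator $S=(1-\p_y^2)_D^{-1}\sigma$ is bounded and self-adjoint on $H^1_0(I_k)$, because $(S\chi,\tilde\chi)_{H^1}=\int\sigma\chi\tilde\chi$. If $\chi(t)=e^{tS}\chi(0)$, then $\eta^L=\cos x\,(1-\p_y^2)\chi$ solves the linearized equation.

Fix an interior point $y_*$ with $\rho_s'(y_*)>\frac9{10}\ld_*$, and $\chi_0\in C_c^\infty(\R)$ with $\|\chi_0\|_{H^1}=1$ and $\|\chi_0\|_{L^2}^2\ge\frac89$. Take $\chi(0)=\chi_0(\cdot-ky_*)$ and $N(t)=\|\chi(t)\|_{H^1}$. For large $k$ we have $N'(0)=\int\sigma\chi(0)^2\ge\ld$. By the spectral theorem $\log N$ is convex, so $N'\ge\ld N$. This is the first inequality. The second holds because $\|(1-\p_y^2)\chi\|_{L^2}\ge\|\chi\|_{H^1}$. Finally, $S$ maps $H^j$ to $H^{j+2}$, so
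\[
\|\chi(t)\|_{H^{j+2}}\le C+C\int_0^t\|\chi\|_{H^j}.
\]
Since $\int_0^tN\le N(t)/\ld$, induction gives $\|\chi(t)\|_{H^j}\le C_jN(t)$ for every $j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inst}}
We use a bootstrap in the manner of Guo and Strauss \cite{GS}. Let $\eta(0)=\delta\eta^L(0)$ and $r=\eta-\delta\eta^L$. Then $r(0)=0$ and
\[
\p_tr+u\cdot\na r=Lr-\delta u\cdot\na\eta^L .
\]
Lemma \ref{lem:upper}, \eqref{N} and the usual $H^3$ commutator estimate give
\[
\tfrac d{dt}|r|_\tau\le\tfrac65\ld_*|r|_\tau+C(|r|_\tau+\delta N)^2 .
\]
Define $T$ by $\delta N(T)=\nu$, so that $T\le\ld^{-1}\log(\nu/\delta)$. As long as $|r|_\tau\le\delta N$, we deduce from \eqref{N} and $2\ld>\frac65\ld_*$ that
\[
|r(t)|_\tau\le4C\delta^2\int_0^te^{\frac65\ld_*(t-t')}N(t')^2\,dt'\le C'\delta^2N(t)^2 .
\]
Choose $\nu=1/(2C')$. By continuity, the solution is smooth on $[0,T]$ and $|r|_\tau\le\frac12\delta N$ there. Hence $\|(\eta-\bar\eta)(T)\|_{L^2}\ge(\sqrt\pi-\frac12)\nu\ge\nu$. Returning to the original variables multiplies the $L^2$ norm by $k^{-3/2}$ and the horizontal frequencies by $k$. This proves \eqref{inflation}.\qed

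\medskip
Theorem \ref{thm:cylinder} follows from Theorem \ref{thm:inst}, Corollary \ref{cor:inst} and \cite[Theorem 1.1]{BJPW}.

\section{Stability in the channel}

From now on $\Omega=\T\times(-1,1)$, and $\|f\|_s=\|(-\Delta_D)^{s/2}f\|_{L^2}$ denotes the norm of $H^s_e$. Both stability assertions of Theorem \ref{thm:channel} come from the next result, in which only an $L^2$ norm is assumed to be small.

\begin{theo}[Nonlinear stability]\label{thm:stab}
Let $F\in C^\infty([-1,1])$ with $\max F'<0$, let $2<m<J(F)+\frac52$, and let $K,c_0>0$. There exist $\eps_0,C>0$, depending only on $(F,m,K,c_0)$, such that the following holds. Suppose that $\theta_0\in y+H^m_e$ satisfies
\begin{equation}\label{data}
\|\theta_0-y\|_m<K,\qquad\min\p_2\theta_0>c_0,\qquad\eps:=\|\theta_0-\bar\theta_0\|_{L^2}<\eps_0 .
\end{equation}
Then \eqref{IPM} with $\rho_0=F(\theta_0)$ has a unique global solution $\rho=F(\theta)\in C([0,\infty);H^m)$, and $\p_2\theta\ge c_0/2$. Moreover, let $\theta_\flat(y)\in y+H^m_e$ be any profile that is smooth on $[-1,1]$ or belongs to $y+H^{m+1}_e$. Then
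\begin{equation}\label{main}
\sup_{t\ge0}\|\theta(t)-\theta_\flat\|_m+\|u\|_{L^2(0,\infty;H^m)}+\sup_{t\ge0}t^{\frac m2}\|\rho(t)-\rho_0^*\|_{L^2}\le C\|\theta_0-\theta_\flat\|_m+C_\flat\eps,
\end{equation}
where $C_\flat$ depends also on $\theta_\flat$.
\end{theo}

We use the following standard facts; see \cite{Gri} for the description by traces. Odd reflection across the walls identifies $H^s_e$ with a closed subspace of $H^s(M)$, where $M=\T\times(\R/4\Z)$. In particular $H^s_{00}\hookrightarrow H^s_e\hookrightarrow H^s$. The spaces $H^s_e$ form an interpolation scale in which $H^\infty_e$ is dense. Call $s$ \emph{exceptional} if $s-\frac12$ is an even integer. If $s$ is not exceptional, then
\begin{equation}\label{traces}
H^s_e=\{f\in H^s:\ \p_2^jf|_{\p\Omega}=0\text{ for all even }j<s-\tfrac12\},
\end{equation}
with equivalent norms. If $s$ is exceptional, the smooth elements of $H^s_e$ satisfy this condition also for $j=s-\frac12$. Finally, on both $\Omega$ and $M$,
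\begin{equation}\label{product}
\|fg\|_{H^c}\les\|f\|_{H^a}\|g\|_{H^b}\qquad\text{if }0\le c\le\min\{a,b\}\text{ and }a+b>c+1 .
\end{equation}

\begin{coro}\label{cor:stab}
Let $m>2$, $\rho_s\in H^m((-1,1))$ and $\max\rho_s'<0$.

(i) If $\rho_s''\in H^{m-2}_e$, then $\rho_s$ is stable in $H^m_e$.

(ii) If $\rho_s$ is smooth and $m<J(\rho_s)+\frac52$, then $\rho_s$ is stable from $H^m_{00}$ to $H^m$.

In both cases, the quantity
\[
\sup_t\|\eta(t)\|_{H^m}+\|u\|_{L^2(0,\infty;H^m)}+\sup_t t^{\frac m2}\|\rho(t)-\rho_0^*\|_{L^2}
\]
tends to zero with the norm of $\eta_0$. It is bounded by a constant times that norm if $\rho_s$ is smooth or $\rho_s''\in H^{m-1}_e$.
\end{coro}

\begin{proof}
(i) Let $F$ be the affine function with $F(\pm1)=\rho_s(\pm1)$. Then $J(F)=\infty$ and $\theta_s:=F^{-1}\circ\rho_s\in y+H^m_e$. For small $\eta_0$, the function $\theta_0=\theta_s+\eta_0/F'$ satisfies \eqref{data} with fixed $K,c_0$ and with $\eps\les\|\eta_0\|_{L^2}$. As $\|\eta_0\|_m\to0$, the right side of \eqref{main} tends to $C\|\theta_s-\theta_\flat\|_m$. Since $C$ does not depend on $\theta_\flat$, we conclude by taking $\theta_\flat\in y+H^\infty_e$ close to $\theta_s$, in the spirit of Bona and Smith \cite{BS}. Under either additional assumption we may take $\theta_\flat=\theta_s$.

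(ii) Take $F=\rho_s$ and $\theta_\flat=y$, and extend $\rho_s$ to a diffeomorphism of $\R$. Then $\theta_0-y=\rho_s^{-1}(\rho_s+\eta_0)-y=\eta_0\,G(y,\eta_0)$ with $G$ smooth. Hence $\|\theta_0-y\|_m\les\|\theta_0-y\|_{H^m_{00}}\les\|\eta_0\|_{H^m_{00}}$ for small $\eta_0$. In the same way $\|\eta\|_{H^m}\les\|\theta-y\|_{H^m}$, and \eqref{main} applies.
\end{proof}

\subsection{Identities on the walls}
Let $\rho=F(\theta)$ be a smooth solution such that, initially, $\theta=y$ and $\p_2\theta>0$ on $\p\Omega$. Fix a wall $\Gamma=\{y=y_0\}$, $y_0=\pm1$, and write
\[
f_{[n]}=\p_2^nf|_\Gamma,\qquad a=\theta_{[1]} .
\]
Let $\Phi(\xi,t)$ be the flow of $u_1=\psi_{[1]}$ on $\Gamma$, and set $Z_n=(\theta_{[n]}/a^n)\circ\Phi$.

\begin{lemm}\label{lem:wall}
We have $a(\Phi(\xi,t),t)=a(\xi,0)\,\p_\xi\Phi(\xi,t)>0$. Let $n$ be even with $2\le n\le J(F)+2$, and assume that $\theta_{[i]}=0$ at $t=0$ for all even $i$ with $2\le i<n$. Then $\theta_{[i]}=\psi_{[i]}=0$ for these $i$ at all times, and
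\begin{align}
\p_tZ_n&=\big[a\,\p_1(\psi_{[n]}/a^n)\big]\circ\Phi,\label{Zn}\\
\psi_{[n]}&=F^{(n-2)}(y_0)\,\p_1(a^{n-2}).\label{psin}
\end{align}
Identity \eqref{Zn} also holds for $n=3$, with $\psi_{[3]}=F'(y_0)\p_1a-\p_1^2\psi_{[1]}$.
\end{lemm}

\begin{proof}
On $\Gamma$ we have $\psi=0$ and $\theta=y_0$. Applying $\p_2^n$ to the transport equation, we obtain
\begin{equation}\label{jets}
\p_t\theta_{[n]}+\sum_{i=1}^n\Big[\binom n{i-1}\psi_{[i]}\,\p_1\theta_{[n+1-i]}-\binom ni\theta_{[n+1-i]}\,\p_1\psi_{[i]}\Big]=0 .
\end{equation}
For $n=1$ this reads $(\p_t+\psi_{[1]}\p_1)a=a\,\p_1\psi_{[1]}$, which gives the first assertion. For $n\ge2$, \eqref{jets} is equivalent to \eqref{Zn} whenever the terms with $1<i<n$ vanish. Also, $\Delta\psi=\p_1\rho$ gives
\begin{equation}\label{poisson}
\psi_{[n]}=\p_1\rho_{[n-2]}-\p_1^2\psi_{[n-2]} .
\end{equation}
In particular $\psi_{[2]}=0$, and the cases $n=2,3$ follow.

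Let $n\ge4$ be even, and suppose the lemma holds for $n-2$. Since $n-4<J(F)$, \eqref{psin} gives $\psi_{[n-2]}=0$, and then \eqref{Zn} gives $\theta_{[n-2]}=0$. If $1<i<n$, one of $i$ and $n+1-i$ is an even number in $[2,n-2]$, so \eqref{Zn} holds for $n$. The Taylor expansion of $\theta-y_0$ in $y-y_0$ has no even powers below $n$, and that of $F-F(y_0)$ at $y_0$ has none below $n-2$. Hence $\rho_{[n-2]}=F^{(n-2)}(y_0)a^{n-2}$, and \eqref{poisson} gives \eqref{psin}.
\end{proof}

\subsection{A priori estimates}\label{sec:apriori}
Write $J=J(F)$ and $s=m-2$, so that $0<s<J+\frac12$. Fix $\gamma\in(0,\frac12)$ so small that $\mu:=\max\{2,m-1\}+\gamma$ is not exceptional and
\begin{equation}\label{mu}
\mu<m,\qquad\mu-1<J+\tfrac12,\qquad b:=(m-1)\frac{m-\mu}{m-2}>1 .
\end{equation}
This is possible because, as $\gamma\to0$, $b$ tends to $m-1$ if $m\le3$ and to $\frac{m-1}{m-2}$ if $m>3$. Set $p=2/\gamma$ and $q=2/(1-\gamma)$. Then $\frac1p+\frac1q=\frac12$, $H^{1-\gamma}\hookrightarrow L^p$, and $H^s\hookrightarrow H^\gamma\hookrightarrow L^q$.

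On $M$, let $P=|\na|^{s-\ell}\na^\ell$, where $\ell=\lfloor s\rfloor$ and $\na^\ell$ is the tensor of all derivatives of order $\ell$. We give $M$ half of Lebesgue measure, so that $\|Pg\|_{L^2(M)}=\|g\|_s$ for $g\in H^s_e$. We call $W\in C^\infty(\overline\Omega)$ \emph{admissible} if $\p_2^jW|_{\p\Omega}=0$ for all odd $j<J-1$, and we extend admissible functions evenly to $M$. When $J=2$, this extension is in general only Lipschitz. The next lemma is proved in Appendix \ref{app}.

\begin{lemm}\label{lem:comm}
Let $W$ be admissible. Then

(i) $\|Wg\|_r\les\|W\|_{H^{s+1}(\Omega)}\|g\|_r$ for $g\in H^r_e$ and $0\le r<\min\{s+1,J+\frac12\}$;

(ii) $\|[P,W]g\|_{L^2(M)}\les\|W\|_{H^{s+1}(\Omega)}\|g\|_{\mu-2}$ for $g\in H^s_e$.

Moreover, for $f$ and $G$ defined on $M$,

(iii) $\|[P,f]G\|_{L^2(M)}\les\|f\|_{H^\mu(M)}\|G\|_{H^{s-1}(M)}$.
\end{lemm}

Consider a smooth solution on $[0,T]$ whose datum $\theta_0\in y+H^\infty_e$ satisfies \eqref{data}. Put
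\[
\om=\p_1\rho=F'(\theta)\p_1\theta=\Delta\psi,\qquad W=-\p_2\rho .
\]
By Lemma \ref{lem:wall}, the even vertical derivatives of $\theta-y$ of order at most $J$ vanish on the walls. Thus $\theta-y$ and its derivatives in $(x,t)$ belong to $H^m_e$. Taylor expansion at the walls shows that $F'(\theta)$ and $W$ are admissible. We track the quantities
\[
U=\|u\|_{L^2},\qquad V=\|u_2\|_{H^\mu(\Omega)},\qquad B=\|\p_1\theta\|_{\mu-1},\qquad D=\|\p_1\theta\|_{m-1},
\]
under the bootstrap assumption
\begin{equation}\label{boot}
\|\theta-y\|_m\le3K\quad\text{and}\quad\p_2\theta\ge\frac{c_0}2\quad\text{on }[0,T],\qquad\int_0^T(V+B^2)\,dt\le1 .
\end{equation}
Implicit constants depend only on $(F,m,K,c_0)$. Smooth functions of $\theta$ are then bounded in $H^m(\Omega)$, and
\[
W\ge c_1:=\tfrac12c_0\min|F'|,\qquad\|W\|_{H^{s+1}(\Omega)}+\|\na W\|_{L^q}\les1 .
\]
Elliptic regularity gives $U\le\|u\|_{H^m(\Omega)}\les D$. Hence $\|\p_1\theta\|_{L^2}\les\|u\|_{H^1}\les U^{1-1/m}D^{1/m}$, and by interpolation
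\begin{equation}\label{interp}
\|\p_1\theta\|_{r-1}\les U^{1-\frac rm}D^{\frac rm},\qquad1\le r\le m .
\end{equation}
Let $\kappa=\min\{m-\mu,\gamma\}/m$. Lemma \ref{lem:comm}(i), \eqref{interp} and \eqref{traces} yield
\begin{equation}\label{uM}
V\approx\|u_2\|_{H^\mu(M)}\le\|u\|_{H^\mu(M)}\les\|\om\|_{\mu-1}\les B\les U^\kappa D^{1-\kappa}.
\end{equation}

\begin{prop}\label{prop:high}
Let $\theta_\flat$ be as in Theorem \ref{thm:stab}, and let $\vt=\theta-\theta_\flat$. Under \eqref{boot},
\begin{equation}\label{high}
\frac12\frac d{dt}\|\vt\|_m^2+c_1D^2\le C_\flat\big(V\|\vt\|_m+U^\kappa D^{2-\kappa}\big).
\end{equation}
\end{prop}

\begin{proof}
{\bf 1.} Since $\Delta u=\na^\perp\om$ and $\na^\perp\theta\cdot\na\theta=0$, we have
\[
\Delta u\cdot\na\theta=F'(\theta)\na^\perp\p_1\theta\cdot\na\theta=\om\,\p_1\p_2\theta+W\p_1^2\theta .
\]
Therefore $\phi=\Delta\vt$ solves
\begin{equation}\label{eq:phi}
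\p_t\phi+u\cdot\na\phi+W\p_1^2\vt=R,\qquad R=-2\sum_{j=1}^2\na u_j\cdot\na\p_j\theta-\om\,\p_1\p_2\theta-u_2\theta_\flat''' .
\end{equation}
This equation holds on $M$ after reflection. Indeed, $u\cdot\na\phi=\operatorname{div}(u\phi)$ has no singular part on the walls, because $u_2$ vanishes there.

We have $\|u_2\theta_\flat'''\|_s\le C_\flat V$. If $\theta_\flat\in y+H^{m+1}_e$, this follows from \eqref{product} on $M$. If $\theta_\flat$ is smooth, then $s<J(\theta_\flat)-\frac32$, and it follows from Lemma \ref{lem:comm}(i) with $J(\theta_\flat)-2$ in place of $J$. Since $H^{\mu-1}(M)$ multiplies $H^s(M)$, \eqref{uM} and Lemma \ref{lem:comm}(iii) give
\begin{equation}\label{rem1}
\|PR\|_{L^2}+\|[P,u_1]\p_1\phi\|_{L^2}+\|[P,u_2]\p_2\phi\|_{L^2}\le C_\flat(V+BD).
\end{equation}
Here we used $\|\p_1\phi\|_{H^{s-1}(M)}\les D$ and $\|\phi\|_s=\|\vt\|_m\le C_\flat$.

Next, $F'(\theta)\p_1^2\theta=-\Delta u_2-F''(\theta)(\p_1\theta)^2$. As $\mu-2$ is not exceptional, we may estimate $\|\p_1^2\theta\|_{\mu-2}$ in $H^{\mu-2}(\Omega)$. Lemma \ref{lem:comm}(ii) then gives
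\begin{equation}\label{rem2}
\|[P,W]\p_1^2\vt\|_{L^2}\les\|\p_1^2\theta\|_{\mu-2}\les V+B^2 .
\end{equation}

{\bf 2.} Let $f=P\vt\in H^2(M)$, so that $\|\Delta f\|_{L^2}=\|\vt\|_m$ and $\|\na\p_1f\|_{L^2}=D$. We apply $P$ to \eqref{eq:phi} and pair the result with $\Delta f$. The equation shows that $u\cdot\na\Delta f\in L^2(M)$. Since $u$ is Lipschitz and divergence-free on $M$, Friedrichs' lemma gives $(u\cdot\na\Delta f,\Delta f)_{L^2}=0$. By \eqref{rem1} and \eqref{rem2},
\[
\frac12\frac d{dt}\|\vt\|_m^2+\int_MW\p_1^2f\cdot\Delta f\le C_\flat(V+BD)\|\vt\|_m .
\]
Two integrations by parts, justified by density in $H^2(M)$, give
\[
\int_MW\p_1^2f\cdot\Delta f=\int_MW|\na\p_1f|^2+\int_M\p_1f\cdot\big(\p_2W\,\p_1\p_2f-\p_1W\,\p_2^2f\big).
\]
The first term on the right is at least $c_1D^2$. By \eqref{interp}, $\|\p_1f\|_{L^p}\les\|\p_1\theta\|_{m-1-\gamma}\les U^\kappa D^{1-\kappa}$. Also $\|\p_2W\|_{L^q}\les1$ and $\|\p_1W\|_{L^q}=\|\p_2\om\|_{L^q}\les D$. So the second term is bounded in absolute value by $C_\flat U^\kappa D^{2-\kappa}$. By \eqref{uM}, the same bound holds for $BD\|\vt\|_m$.
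\end{proof}

To integrate $V$ in time, we use two second-order estimates modelled on those of \cite{BJPW} and \cite[Section 3.2]{BMN}. We keep the whole of $W$ in the dissipative term, which removes the need for smallness and for a smooth background. Set $v=u_2$, so that $\Delta v=-\p_1\om$, and
\[
X_1=\|\na\om\|_{L^2}^2,\qquad X_2=\|\p_1\om\|_{L^2}^2\approx\|v\|_{H^2}^2,\qquad X_3=\|\na\p_1v\|_{L^2}^2,\qquad h=V+B^2 .
\]

\begin{prop}\label{prop:low}
Under \eqref{boot},
\begin{align}
X_1'+c_1X_2&\les hX_1+U^2+(X_1X_3)^{\frac12},\label{X1}\\
X_2'+c_1X_3&\les hX_2+U^2.\label{X2}
\end{align}
\end{prop}

\begin{proof}
Differentiating the transport equation in $x$ gives
\[
\p_t\om+u\cdot\na\om=\om\,\p_2v+W\p_1v .
\]
The functions $v$, $\om$ and $\Delta v$ vanish on the walls, so no boundary terms arise below. We use $\|\na v\|_{L^\infty}\les V$, $\|\na u\|_{L^\infty}+\|\na\om\|_{L^q}\les B$ and $\|\p_1v\|_{L^p}\les X_3^{1/2}$. We also use that, for every $\delta>0$,
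\begin{equation}\label{GN}
\|\na v\|_{L^p}\le\delta X_2^{\frac12}+C_\delta U,\qquad\|\p_1v\|_{L^p}\le\delta X_3^{\frac12}+C_\delta U .
\end{equation}
These follow from the Gagliardo--Nirenberg inequality and $\|\p_1v\|_{L^2}^2\le\|v\|_{L^2}\|\p_1^2v\|_{L^2}$.

{\bf 1.} We have
\[
\frac12X_1'=-\sum_{i,j}\int\p_iu_j\,\p_i\om\,\p_j\om+\int\na(\om\p_2v)\cdot\na\om+\int\na(W\p_1v)\cdot\na\om .
\]
The only entry of $\na u$ not controlled by $V$ is $\p_2u_1$, and it multiplies $\p_1\om\,\p_2\om$. So the first two terms are $O(VX_1+B(X_1X_2)^{1/2})$. In the third, we integrate by parts and use $\p_1W=-\p_2\om$ and $\p_1\om=-\Delta v$. It becomes
\[
\int\p_1v\,\na W\cdot\na\om+\int\p_2\om\,\na v\cdot\na\om-\int(\na W\cdot\na v)\Delta v-\int W|\Delta v|^2 .
\]
This is at most $C(X_1X_3)^{1/2}+CVX_1+C\|\na v\|_{L^p}X_2^{1/2}-c_1X_2$. Now \eqref{GN} and Young's inequality give \eqref{X1}.

{\bf 2.} Since $\int\p_1(W\p_1v)\,\p_1\om=\int W\p_1v\,\Delta\p_1v$, we find in the same way
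\[
\frac12X_2'=\int\big(2\p_2v\,\p_1\om-\p_1v\,\p_2\om+\om\,\p_1\p_2v\big)\p_1\om-\int\p_1v\,\na W\cdot\na\p_1v-\int W|\na\p_1v|^2 .
\]
The right side is at most $CVX_2+CB(X_2X_3)^{1/2}+C\|\p_1v\|_{L^p}X_3^{1/2}-c_1X_3$, and \eqref{X2} follows.
\end{proof}

\subsection{Potential energy and decay}
We keep the setting of Section \ref{sec:apriori}. Let $\theta_0^*=F^{-1}(\rho_0^*)$ and $\cE(t)=\int_\Omega(\rho(t)-\rho_0^*)\,y$. The next lemma is a version of estimates in \cite{Park,BJPW,BMN}.

\begin{lemm}\label{lem:energy}
Under \eqref{boot}, $\cE'=-U^2$ and $\|\theta-\theta_0^*\|_{L^2}^2\les\cE\les\|\theta-\bar\theta\|_{L^2}^2\le\|\p_1\theta\|_{L^2}^2$.
\end{lemm}

\begin{proof}
Darcy's law gives $\cE'=\int u_2\rho=-U^2$. Let $H(x,\cdot,t)$ be the inverse of $\theta(x,\cdot,t):[-1,1]\to[-1,1]$. The area of $\{\theta<z\}$ equals $2\pi(\bar H(z)+1)$ and is conserved, so $\bar H$ is the inverse of $\theta_0^*$. Substituting $y=H(x,z)$ in $\int\rho y$ and $y=\bar H(z)$ in $\int\rho_0^*y$, and integrating by parts, we get
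\[
\cE=\frac12\iint|F'(z)|\,(H^2-\bar H^2)\,dx\,dz=\frac12\iint|F'(z)|\,(H-\bar H)^2\,dx\,dz .
\]
Both profiles $\Theta=\theta_0^*$ and $\Theta=\bar\theta$ are uniformly bi-Lipschitz. For them $|H-\Theta^{-1}(z)|\approx|\Theta(H)-z|$, and hence $\|H-\Theta^{-1}\|_{L^2}\approx\|\Theta-\theta\|_{L^2}$. The bounds follow because $\bar H$ is the function of $z$ closest to $H$ in $L^2$.
\end{proof}

\begin{prop}\label{prop:decay}
Let $\cD^2=\int_0^TD^2\,dt$ and $\kappa'=\kappa(1-1/b)>0$. Under \eqref{boot},
\begin{equation}\label{decay}
\sup_{t\le T}t^m\cE\les\cD^2,\qquad\int_0^TU^2\les\eps^2,\qquad\int_0^TB^2\les\eps^{2\kappa}\cD^{2-2\kappa},\qquad\int_0^TV\les\eps^{\kappa'}\cD^{1-\kappa'} .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{lem:energy}, $\int_0^TU^2\le\cE(0)\les\eps^2$. The bound on $B$ then follows from \eqref{uM}. By \eqref{interp} and Young's inequality,
\[
(t^m\cE)'+t^mU^2=mt^{m-1}\cE\le Ct^{m-1}U^{2-\frac2m}D^{\frac2m}\le\tfrac12t^mU^2+CD^2 .
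\]
This gives the first estimate in \eqref{decay}, together with $\int_0^Tt^mU^2\les\cD^2$.

Let $G=t^{m-1}X_1+\frac{c_1}{2m}t^mX_2$. We combine \eqref{X1} and \eqref{X2}, and use
\[
t^{m-1}(X_1X_3)^{\frac12}\le\delta t^mX_3+C_\delta t^{m-2}X_1
\]
with $\delta$ small. This yields
\[
G'+\frac{c_1}2t^{m-1}X_2\les hG+t^{m-2}X_1+(1+t^m)U^2\les hG+t^mU^2+D^2,
\]
where the last step uses $X_1\les\|u\|_{H^2}^2\les U^{2-4/m}D^{4/m}$. Since $G(0)=0$ and $\int_0^Th\le1$, Gr\"onwall's lemma gives $\int_0^Tt^{m-1}X_2\les\cD^2$.

By interpolation, $V^2\les X_2^\alpha D^{2-2\alpha}$ with $\alpha=\frac{m-\mu}{m-2}$. Since $b=(m-1)\alpha$, we obtain $\int_0^Tt^bV^2\les\cD^2$. Finally $b>1$, so splitting the time integral and applying the Cauchy--Schwarz inequality gives
\[
\int_0^TV\les\Big(\int_0^TV^2\Big)^{\frac12-\frac1{2b}}\Big(\int_0^Tt^bV^2\Big)^{\frac1{2b}}\les\eps^{\kappa'}\cD^{1-\kappa'} .\qedhere
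\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}
{\bf 1.} Assume first that $\theta_0\in y+H^\infty_e$. Then \eqref{boot} holds for small $T$. For any $T$ for which it holds, set
\[
Y^2=\sup_{t\le T}\Big(\|\theta(t)-\theta_\flat\|_m^2+2c_1\int_0^tD^2\Big).
\]
Integrating \eqref{high} and using \eqref{decay}, we get
\[
Y^2\le\|\theta_0-\theta_\flat\|_m^2+C_\flat\big(\eps^{\kappa'}Y^{2-\kappa'}+\eps^\kappa Y^{2-\kappa}\big).
\]
By Young's inequality,
\begin{equation}\label{Y}
Y\le2\|\theta_0-\theta_\flat\|_m+C_\flat\eps .
\end{equation}

Take $\theta_\flat=y$ and $\eps_0$ small. Then $Y\le\frac52K$, and \eqref{decay} gives $\int_0^T(V+B^2)\le\frac12$. By Lemma \ref{lem:energy}, both $\theta(t)$ and $\theta_0$ are within $C\eps$ of $\theta_0^*$ in $L^2$. Interpolating with the $H^m$ bound, we get $\|\na(\theta(t)-\theta_0)\|_{L^\infty}\le c_0/4$ for small $\eps_0$. All three inequalities in \eqref{boot} are thus strictly improved. Since the $H^m$ norm controls $\|\na\rho\|_{L^\infty}+\|\na u\|_{L^\infty}$, the solution is global and \eqref{boot} holds for every $T$. Now \eqref{main} follows from \eqref{Y} for general $\theta_\flat$, the bound $\|u\|_{H^m}\les D$, Lemma \ref{lem:energy} and \eqref{decay}.

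{\bf 2.} In general, approximate $\theta_0-y$ in $H^m_e$ by elements of $H^\infty_e$. The conditions \eqref{data} are open, so Step 1 applies. By \eqref{unique}, the approximate solutions converge in $C([0,T];L^2)$, and hence in $C([0,T];H^r)$ for all $r<m$ and all $T$. The rearrangements of their data converge uniformly. The limit solves \eqref{IPM} and satisfies \eqref{main} by weak lower semicontinuity. For continuity in $H^m$, extend $\theta_0$ and $u\in L^\infty_tH^m$ across the walls. Transport by such a field maps $H^m$ data into $C_tH^m$ \cite[Theorem 3.19]{BCD}, and its flow preserves $\Omega$.\qed

\section{Boundary-driven instability in the channel}

\begin{theo}[Growth of Sobolev norms]\label{thm:growth}
Let $\rho_s\in C^\infty([-1,1])$ with $\max\rho_s'<0$ and $J=J(\rho_s)<\infty$. Consider either of the cases
\[
\text{(i)}\quad n=J,\quad\mathcal X=H^\infty_e;\qquad\qquad\text{(ii)}\quad n=J+2,\quad\mathcal X=C_c^\infty(\Omega).
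\]
There are data $\eta_0^\delta\in\mathcal X$, tending to $0$ in $C^\infty(\overline\Omega)$ as $\delta\to0$, with the following property. If $m>n+\frac12$ and $\beta<\frac12(m-n-\frac12)$, then for all sufficiently small $\delta>0$ the solution is global and smooth, and
\begin{equation}\label{growth}
\lim_{t\to\infty}t^{-\beta}\|\eta(t)\|_{H^m}=\infty .
\end{equation}
In case (i), moreover, $\eta(t)\notin H^{J+1/2}_e$ for all large $t$.
\end{theo}

Fix a wall $\Gamma=\{y=y_0\}$ with $\rho_s^{(J)}(y_0)\ne0$. As in the proof of Corollary \ref{cor:stab}, write $\rho=F(\theta)$, with $F$ affine in case (i) and $F=\rho_s$ in case (ii). For any $m'\in(2,n+\frac12)$, Theorem \ref{thm:stab} applies with exponent $m'$ once $\delta$ is small. The solution is then global and smooth, $\|\theta-\bar\theta\|_{L^2}\les t^{-m'/2}$, and $\theta(t)\to\theta_0^*$ in $H^r$ for $r<m'$. In particular, $a$ converges uniformly to a constant $a_\infty>0$. Both $a$ and $\p_\xi\Phi$ stay between two positive constants.

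It suffices to find data for which
\begin{equation}\label{obstruction}
\liminf_{t\to\infty}\|(\theta-\bar\theta)_{[n]}(t)\|_{L^2(\Gamma)}>0 .
\end{equation}
Indeed, let $n+\frac12<r<m$. For large $t$, the trace theorem and interpolation then give
\[
c\le\|\theta-\bar\theta\|_{H^r}\les t^{-\frac{m'}2(1-\frac rm)}\|\theta\|_{H^m}^{\frac rm},\qquad\text{so that}\qquad\|\theta\|_{H^m}\ge c'\,t^{\frac{m'}{2r}(m-r)} .
\]
Moser's composition estimate gives $\|\theta\|_{H^m}\les1+\|\eta\|_{H^m}$. Taking $m'$ and $r$ close to $n+\frac12$, we obtain \eqref{growth}. In case (i), \eqref{obstruction} also shows that $\eta_{[J]}\not\equiv0$ for large $t$, so the smooth function $\eta(t)$ is not in $H^{J+1/2}_e$.

\subsection{A transported invariant: case (i)}
Take $\eta_0^\delta=\delta\cos x\cos(\pi y/2)$. At $t=0$, we have $\theta_{[i]}=0$ for even $2\le i<J$, while $\theta_{[J]}$ is a nonzero constant and $a$ is not constant. So $Z_J(\cdot,0)$ is not constant. Since $F$ is affine, Lemma \ref{lem:wall} gives $\p_tZ_J=0$. Therefore
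\[
\theta_{[J]}(\Phi(\xi,t),t)\longrightarrow a_\infty^JZ_J(\xi,0)\qquad\text{uniformly as }t\to\infty .
\]
As $\p_\xi\Phi$ is bounded below, the $L^2$ distance from $\theta_{[J]}(t)$ to the constants is bounded below for large $t$. This is \eqref{obstruction}.

\subsection{A quadratic obstruction: case (ii)}
Now $F=\rho_s$. We take
\[
\theta_0=y+\delta\vp,\qquad\vp=\vp_1(y)\cos x+\vp_2(y)\cos2x,\qquad\vp_1,\vp_2\in C_c^\infty((-1,1)),
\]
so that $\eta_0^\delta=\rho_s(y+\delta\vp)-\rho_s(y)\in C_c^\infty(\Omega)$. The linearization of the equation for $\theta-y$ is
\begin{equation}\label{linear}
\p_t\vt^L=\p_1\psi^L,\qquad\psi^L=\Delta_D^{-1}(\rho_s'\p_1\vt^L),\qquad\vt^L(0)=\vp .
\end{equation}
Set $w=-\rho_s'>0$ and $S_k=k^2(k^2-\p_y^2)_D^{-1}w$. The solution is $\vt^L=\sum_k(e^{-tS_k}\vp_k)\cos kx$, and
\[
a^L:=\vt^L_{[1]}=A_1(t)\cos x+A_2(t)\cos2x,\qquad A_k(t)=\p_y(e^{-tS_k}\vp_k)(y_0).
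\]

\begin{lemm}\label{lem:area}
We have $A_k(0)=0$, $A_k(t)=O(t^{-2})$ as $t\to\infty$, and $A_k'$ is bounded. One can choose $\vp_1$ and $\vp_2$ so that $I:=\int_0^\infty A_1'A_2\,dt\neq0$.
\end{lemm}

\begin{proof}
The operator $S_k$ is compact, self-adjoint and positive on $L^2(w\,dy)$, and it maps $L^2$ to $H^2$. Hence $|A_k'(t)|\les\|\vp_k\|_{L^2}$. Since $\vp_k$ has compact support, $A_k(0)=0$ and $\vp_k=S_k^3\tilde\vp_k$ for some $\tilde\vp_k\in C_c^\infty$. Thus $|A_k(t)|\les\|S_k^2e^{-tS_k}\tilde\vp_k\|_{L^2}=O(t^{-2})$.

Fix $\vp_2\ge0$, not identically zero. Then $\vp_1\mapsto I$ extends to a bounded linear functional on $L^2$. By density, it suffices to show that this functional is nonzero on an eigenfunction $e$ of $S_1$. Let $S_1e=\ld e$, with $\ld>0$. Then $e'(y_0)\neq0$, by uniqueness for the ODE satisfied by $e$. For $\vp_1=e$ we find
\[
I=-\ld e'(y_0)\,\p_y\big[(\ld+S_2)^{-1}\vp_2\big](y_0)=e'(y_0)\chi'(y_0),\qquad\chi:=\vp_2-\ld(\ld+S_2)^{-1}\vp_2 .
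\]
Now $(\ld+S_2)\chi=S_2\vp_2$, that is,
\[
-\ld\chi''+4(\ld+w)\chi=4w\vp_2\ge0,\qquad\chi(\pm1)=0 .
\]
The strong maximum principle and Hopf's lemma give $\chi'(y_0)\ne0$.
\end{proof}

We fix such $\vp_1,\vp_2$ and prove \eqref{obstruction}.

{\bf 1.} Initially $a=1$ and $Z_3=Z_{J+2}=0$. Hence $\p_\xi\Phi=a\circ\Phi$, and $a\p_1$ becomes $\p_\xi$ in the variable $\xi$. Let $g=\log(a\circ\Phi)$. Then
\[
g_t=(\p_1\psi_{[1]})\circ\Phi,\qquad g_\xi=(\p_1a)\circ\Phi,\qquad(\p_1^2\psi_{[1]})\circ\Phi=e^{-g}g_{t\xi}.
\]
Lemma \ref{lem:wall}, with $n=J+2$ and with $n=3$, gives
\begin{equation}\label{ZZ}
\p_tZ_{J+2}=JF^{(J)}(y_0)\,\p_\xi(e^{-3g}g_\xi),\qquad\p_tZ_3=F'(y_0)\,\p_\xi(e^{-3g}g_\xi)-\p_\xi(e^{-4g}g_{t\xi}).
\end{equation}
We eliminate the common term and integrate in time, obtaining the exact identity
\begin{equation}\label{exact}
\frac{F'(y_0)}{JF^{(J)}(y_0)}Z_{J+2}-Z_3=\p_\xi\big(e^{-4g}g_\xi+Q\big),\qquad Q(\xi,t)=4\int_0^te^{-4g}g_tg_\xi\,dt' .
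\end{equation}

{\bf 2.} Since $4<J+\frac52$, we may apply \eqref{main} with $m=4$ and $\theta_\flat=y$. It gives $\|\theta-y\|_{H^4}\les\delta$ and, by interpolation,
\[
\|u\|_{H^r}\les\|\rho-\bar\rho\|_{H^r}\les\delta(1+t)^{-\frac{4-r}2},\qquad0\le r\le4 .
\]
Consequently
\begin{equation}\label{gbounds}
|g|\les\delta,\qquad|g_t|\les\|u\|_{H^{5/2}}\les\delta(1+t)^{-\frac34},\qquad|g_\xi|\les\|u\|_{H^{13/4}}\les\delta(1+t)^{-\frac38}.
\end{equation}
In particular, $Q(\cdot,t)$ has a uniform limit $Q_\infty$ as $t\to\infty$.

The functions $(\theta-y)/\delta$ are bounded in $H^4$, and their time derivatives are bounded in $H^3$. Every limit point as $\delta\to0$ solves \eqref{linear}. So they converge to $\vt^L$ in $C([0,T];H^r)$, for all $r<4$ and all $T$. Thus $\Phi\to\xi$, $g_t/\delta\to\p_ta^L$ and $g_\xi/\delta\to\p_1a^L$, uniformly on bounded time intervals. By \eqref{gbounds} and dominated convergence, $\delta^{-2}Q_\infty$ converges uniformly to $4\int_0^\infty\p_ta^L\,\p_1a^L\,dt$. Lemma \ref{lem:area} gives $\int_0^\infty A_k'A_k=0$ and $\int_0^\infty A_1A_2'=-I$. Hence
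\[
\lim_{\delta\to0}\delta^{-2}Q_\infty(\xi)=-4I(2\cos\xi\sin2\xi-\cos2\xi\sin\xi)=-2I(3\sin\xi+\sin3\xi).
\]
It follows that $\int_\T Q_\infty\sin\xi\,d\xi\ne0$ for all small $\delta>0$.

{\bf 3.} Fix such a $\delta$, pair \eqref{exact} with $\cos\xi$, and let $t\to\infty$. The right side tends to $\int_\T Q_\infty\sin\xi\,d\xi\neq0$. Since $\theta(t)\to\theta_0^*$ in $H^{15/4}$, the function $Z_3$ converges in $L^2(\T)$ to a constant and does not contribute in the limit. Therefore $\liminf_{t\to\infty}\|\theta_{[J+2]}\|_{L^2(\Gamma)}>0$.

Finally, \eqref{ZZ} gives $\int_\T Z_{J+2}\,d\xi=0$, that is, $\int_\T\theta_{[J+2]}\,a^{-J-3}\,dx=0$. The weight $a^{-J-3}$ lies between two positive constants, so
\[
\|\theta_{[J+2]}\|_{L^2(\Gamma)}\les\|(\theta-\bar\theta)_{[J+2]}\|_{L^2(\Gamma)} .
\]
This proves \eqref{obstruction} and completes the proof of Theorem \ref{thm:growth}.\qed

\subsection{Proof of Theorem \ref{thm:channel}}
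For smooth $\rho_s$, the conditions $\rho_s''\in H^{m-2}_e$ and $m<J+\frac12$ are equivalent. So the stability assertions and the decay rate are contained in Corollary \ref{cor:stab}. If $\max\rho_s'\ge0$, instability in $H^m_e$ follows from Corollary \ref{cor:inst}. If $\max\rho_s'<0$ and $m\ge J+\frac12$, it follows from Theorem \ref{thm:growth}(i). The instability in part 2) is Theorem \ref{thm:growth}(ii).\qed

\begin{rema}
Some boundary condition on the perturbation is unavoidable: no profile in the channel is stable in the full space $H^m(\Omega)$, $m>2$. Suppose that the solution with $\eta_0=\delta\cos x$ were global and bounded in $H^m$. Since $\int y\rho$ is bounded, we would have $\int_0^\infty\|u\|_{L^2}^2<\infty$. Along a sequence of times, $\rho$ would then converge uniformly to a function of $y$. This is impossible, because the oscillation of $\rho$ on each wall is conserved.
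\end{rema}

\appendix
\section{Product and commutator estimates}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:comm}]
(i) Let $r$ be non-exceptional. The bound in $H^r(\Omega)$ follows from \eqref{product}. If $j<r-\frac12$ is even, then $j\le J-2$. In each term $\p_2^iW\,\p_2^{j-i}g$ of $\p_2^j(Wg)$, the first factor vanishes on the walls if $i$ is odd, and the second does if $i$ is even. We conclude by \eqref{traces}. The exceptional values of $r$ follow by interpolation. This argument is also valid for $J=0$, when there are no traces to check.

(ii) By (i) and density, we may assume that $g\in H^\infty_e$. With $r=s-\ell\in[0,1)$, write
\[
[P,W]g=|\na|^r\Sigma+[|\na|^r,W]\na^\ell g,\qquad\Sigma=\na^\ell(Wg)-W\na^\ell g .
\]

{\bf 1.} If $\ell=0$, then $\Sigma=0$. Let $\ell\ge1$. Since $\ell\le J$, we have $Wg\in H^\ell_e$. So each component of $\Sigma$ is the even or odd reflection of its restriction to $\Omega$. There it is a sum of terms $\na^jW\,\na^{\ell-j}g$ with $1\le j\le\ell$, and \eqref{product} gives
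\begin{equation}\label{Sigma}
\|\Sigma\|_{H^{r'}(\Omega)}\les\|W\|_{H^{s+1}(\Omega)}\|g\|_{\ell-1+r'+\gamma},\qquad0\le r'\le1 .
\end{equation}
We claim that for $r'=r$ this holds with $M$ in place of $\Omega$ on the left. If $\ell=J$, then $r<\frac12$ and both reflections are bounded on $H^r$. If $\ell<J$, then $Wg\in H^{\ell+1}_e$, and $W$ is Lipschitz on $M$. So $\Sigma\in H^1(M)$, and \eqref{Sigma} holds on $M$ for $r'=0$ and $r'=1$. The claim follows by interpolating the linear map $g\mapsto\Sigma$. Since $\ell-1+r+\gamma=\mu-2$, this bounds $|\na|^r\Sigma$.

{\bf 2.} Let $\tilde q=2/(1-s)$ if $s<1$ and $\tilde q=4/\gamma$ if $s\ge1$, and let $1/\tilde p+1/\tilde q=1/2$. In both cases
\begin{equation}\label{qtilde}
\|\na W\|_{L^{\tilde q}(M)}\les\|W\|_{H^{s+1}(\Omega)},\qquad r-1+2/\tilde q<\mu-2-\ell .
\end{equation}
Let $G_j$ be the Littlewood--Paley block of $\na^\ell g$ at frequency $2^j$. We claim that
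\begin{equation}\label{block}
\|[|\na|^r,W]G_j\|_{L^2}\les2^{j(r-1)}N_j,\qquad N_j:=\|\na W\|_{L^{\tilde q}}\|G_j\|_{L^{\tilde p}} .
\end{equation}
Split $W=W_{lo}+W_{hi}$ by a smooth cutoff at frequency $2^{j-4}$. On both $G_j$ and $W_{lo}G_j$, the operator $|\na|^r$ acts as convolution with $2^{j(r+2)}\mathcal K(2^j\cdot)$, for a fixed Schwartz function $\mathcal K$. Since $\|W_{lo}(\cdot-z)-W_{lo}\|_{L^{\tilde q}}\les|z|\,\|\na W\|_{L^{\tilde q}}$, we obtain \eqref{block} for $W_{lo}$. Next, $\|W_{hi}\|_{L^{\tilde q}}\les2^{-j}\|\na W\|_{L^{\tilde q}}$. Therefore
\[
\|W_{hi}|\na|^rG_j\|_{L^2}\les2^{j(r-1)}N_j,\qquad\|W_{hi}G_j\|_{L^2}\les2^{-j}N_j,\qquad\|\na(W_{hi}G_j)\|_{L^2}\les N_j .
\]
Interpolating the last two bounds gives \eqref{block} for $W_{hi}$. By Bernstein's inequality, $\|G_j\|_{L^{\tilde p}}\les2^{2j/\tilde q}\|G_j\|_{L^2}$. In view of \eqref{qtilde}, we can sum \eqref{block} over $j$, and (ii) follows.

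(iii) The symbol $P(\xi)$ is homogeneous of degree $s$ and smooth away from the origin. We treat separately the regions $|\zeta|\le|\xi|/2$ and $|\zeta|>|\xi|/2$, and use $\mu\ge s$ in the second. This gives
\[
|P(\xi+\zeta)-P(\xi)|\les\langle\xi\rangle^{s-1}\big(\langle\zeta\rangle+\langle\zeta\rangle^\mu\langle\xi\rangle^{1-\mu}\big).
\]
Since $\mu>2$, the sequence $\langle\cdot\rangle^{1-\mu}$ is square summable. The estimate follows from the Cauchy--Schwarz inequality and $\ell^1*\ell^2\subset\ell^2$.
\end{proof}

\end{document}
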